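\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,array}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathrm I}
\newcommand{\D}{\mathrm D}
\newcommand{\gen}{\mathrm g}
\newcommand{\lp}[2]{#1\text{--}#2}

\begin{document}

\title{A short proof of the classification of reduction types of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
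Dokchitser has classified reduction types of curves of any genus by cutting
them into principal components and chains of projective lines. We give a short
elementary proof of this classification. A determinant turns inner chains into
outer ones, and finiteness comes from a single inequality for an orbifold Euler
characteristic. We also prove, without a computer, the lower bounds $10^g$ and
$g^{g-o(g)}$ for the number of families in genus $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of Dokchitser's classification \cite{Do} of
reduction types of curves. Throughout,
\begin{itemize}
\item $O$ is an excellent discrete valuation ring, with fraction field $K$ and
algebraically closed residue field $k$,
\item $C/K$ is a smooth projective connected curve of positive genus,
\item $\cC/O$ is its minimal regular model with normal crossings.
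\end{itemize}
The \textbf{reduction type} of $C$ is the dual graph of $\cC_k$, with each
component labelled by its multiplicity and geometric genus. Listing these
graphs is a combinatorial problem (\S\ref{stypes}). We show that Euclid's
algorithm and one inequality are enough to solve it.

\subsection{Historical background}

The list is due to Kodaira \cite{Ko} and N\'eron \cite{Ne} in genus 1, to Ogg
\cite{Og} and Namikawa--Ueno \cite{NU} in genus 2, and to Uematsu \cite{Ue} and
Ashikaga--Ishizaka \cite{AI} in genus 3. Artin and Winters \cite{AW} proved that
each genus $g\ge2$ has finitely many families of types. Over $\mathbb C$,
Matsumoto and Montesinos \cite{MM} describe degenerate fibres of any genus
through the theory of pseudo-periodic surface homeomorphisms.

The classification in \cite{Do} is explicit and holds in every characteristic.
Reyes Bastidas \cite{Re} has since given another approach in the tame case,
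based on stable reduction and root stacks. Kong, Liu and Wang \cite{KLW} have
used \cite{MM} to bound the number of families by $g^{O(g)}$.

\subsection{Outline}

The classification consists of Theorems \ref{thmB}--\ref{thmE} below, which we
letter as in \cite{Do} and prove in \S\S\ref{sprin}--\ref{sinv}. We apply it in
\S\ref{sfinite} to recover the finiteness theorem, and in \S\ref{scounts} to
prove the following.

\begin{theoremABC}[Growth]\label{thmA}
The number $N(g)$ of reduction families of genus $g$ satisfies
\begin{enumerate}
\item $N(g)\ge10^g$ for all $g\ge1$;
\item $N(g)\ge g^{g-o(g)}$ as $g\to\infty$.
\end{enumerate}
\end{theoremABC}

\subsubsection{Chains \textup{(\S\S\ref{sprin}--\ref{schains})}}

Call a component \textbf{principal} if its genus is positive or its degree in
the dual graph is at least 3. The others line up in chains. An \textbf{outer
chain} has a principal component at one end only, and an \textbf{inner chain}
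has one at each end. Including the principal components, their multiplicities
are
\[
 d_0,d_1,\dots,d_r\quad(\text{outer},\ r\ge1),\qquad\quad
 d_0,d_1,\dots,d_{r+1}\quad(\text{inner},\ r\ge0).
\]
The \textbf{weight} $c$ of a chain is the gcd of these numbers. Put $m=d_0$ and
$d=d_1\bmod m$. The \textbf{type} of an outer chain is $(m,d)$. The
\textbf{type} of an inner chain is $(m,d,n,d',m')$, where $m'=d_{r+1}$,
$d'=d_r\bmod m'$, and
\[
 n=\#\{\,0\le i\le r+1: d_i=c\,\}-1
\]
is the \textbf{depth}. Reduction types that differ only in their depths form a
\textbf{family}.

For $d\in\Z/m\Z$ we call $c=\gcd(d,m)$ the weight of $d$, and set
\[
 \iota(d,m)=\frac{x}{m/c},\qquad\text{where}\quad
 0\le x<m/c\quad\text{and}\quad x\cdot(d/c)\equiv1\bmod m/c.
\]

\begin{theoremABC}[Structure of chains]\label{thmB}
Let $m,m'\ge1$, $d\in\Z/m\Z$, $d'\in\Z/m'\Z$ and $n\in\Z$.
\begin{enumerate}
\item An outer chain of type $(m,d)$ exists exactly when $d\ne0$.
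\item An inner chain of type $(m,d,n,d',m')$ exists exactly when
\[
 \gcd(d,m)=\gcd(d',m')\qquad\text{and}\qquad n+\iota(d,m)+\iota(d',m')>0.
\]
\item In both cases there is only one sequence of multiplicities of the given
type.
\end{enumerate}
\end{theoremABC}

\subsubsection{Euler characteristic \textup{(\S\S\ref{schains}--\ref{sgenus})}}

A principal component has a multiplicity $m$, a genus $g$, and multisets $\cO$
and $\cL$ that record the residues $d$ of the outer and inner chains leaving
it. Abstractly, a \textbf{principal tuple} $(m,g,\cO,\cL)$ consists of integers
$m\ge1$, $g\ge0$ and finite multisets $\cO,\cL$ in $\Z/m\Z$ such that
\[
 0\notin\cO,\qquad \sum_{o\in\cO}o+\sum_{l\in\cL}l=0,\qquad
 g>0\ \text{ or }\ |\cO|+|\cL|\ge3.
\]
In positive genus, the only types without principal components are the cycles
$[c]\I_n$ of $n$ rational curves of multiplicity $c$ (\S\ref{sprin}). They are
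set aside in the next three theorems.

\begin{theoremABC}[Decomposition]\label{thmC}
Reduction families correspond bijectively to isomorphism classes of the
following data:
\begin{enumerate}
\item a finite non-empty collection of principal tuples;
\item a partition of the disjoint union of their multisets $\cL$ into pairs of
equal weight, which links the tuples into a connected graph.
\end{enumerate}
The types in a family are obtained by giving each pair any depth allowed by
Theorem \ref{thmB}(2).
\end{theoremABC}

\begin{theoremABC}[Total genus formula]\label{thmD}
Define the \textbf{Euler characteristic} of a principal tuple by
\[
 \chi(m,g,\cO,\cL)=m\bigl(2-2g-|\cO|-|\cL|\bigr)+\sum_{o\in\cO}\gcd(o,m).
\]
Then $2-2g(C)=\sum_\G\chi_\G$, the sum being over the principal components of
$\cC_k$. No other function of principal tuples has this property for all $C$.
\end{theoremABC}

\subsubsection{Invariants of principal components \textup{(\S\ref{sinv})}}

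The $c$-th \textbf{multiple} of a tuple is $(cm,g,c\cO,c\cL)$. A
\textbf{D-tail} is a multiple of $(2,0,\{1,1\},\{0\})$.

\begin{theoremABC}\label{thmE}
Let $\G$ be a principal component, with tuple $(m,g,\cO,\cL)$ and Euler
characteristic $\chi$.
\begin{enumerate}
\item $\chi\le0$.
\item $\chi=0$ if and only if either $\G$ is a D-tail, or $\G$ is the only
principal component of a multiple of one of the Kodaira types $\I_0$, $\I_0^*$,
$\mathrm{IV}$, $\mathrm{IV}^*$, $\mathrm{III}$, $\mathrm{III}^*$,
$\mathrm{II}$, $\mathrm{II}^*$, of genus $1$.
\item Each value $\chi<0$ is taken by finitely many tuples. For these,
\[
 m\le-6\chi,\quad g\le\lfloor1-\chi/2\rfloor,\quad |\cL|\le2-\chi,\quad
 |\cO|\le\begin{cases}4-\chi&\text{if $\chi$ is even,}\\
                      2-\chi&\text{if $\chi$ is odd,}\end{cases}
\]
and each bound is attained for every $\chi<0$.
\end{enumerate}
\end{theoremABC}

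These statements correct those printed in \cite{Do} in two small respects: the
normalisation of $\iota$ (Remark \ref{remiota}), and the sharp bound on $|\cO|$
for odd $\chi$ (Remark \ref{remodd}).

\subsubsection{Method}

We depart from \cite{Do} in three places.
\begin{itemize}
\item Inner chains are treated there by a two-sided induction on the shortest
1-paths of Obus and Wewers \cite[App.~A]{OW}. We view such a path as a sequence
of lattice vectors and take determinants with the last vector. The result is an
outer chain, so the inner case follows from the outer one.
\item We count half-edges in the adjunction formula before cutting the fibre
into chains. After that, Theorem \ref{thmD} needs no computation along chains.
\item Theorem \ref{thmE} is deduced there from a classification of `cores', and
the bound $m\le-6\chi$ rests on a search that produces 26 families of them. We
prove directly that $-\chi/m$ is either $0$ or at least $1/6$. This leaves five
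pairs of integers to inspect.
\end{itemize}
The ingredients are classical, and our contribution is to show that they
suffice. Proposition \ref{proppath} is the Hirzebruch--Jung subdivision of a
plane cone \cite{Hi}, \cite[\S2.6]{Fu}, and the quantity in Theorem
\ref{thmB}(2) is, up to sign, the screw number of \cite{MM}. Formula
\eqref{acampo} is A'Campo's \cite{AC}. Proposition \ref{propgap} follows the
pattern of Hurwitz's bound $1/42$, improved by using a cyclic group as in
Harvey's work \cite{Ha}. We prove all of these facts in the form needed.

We do not revisit the naming convention of \cite{Do}, its finer results on
large multiplicities and on shapes, or its computation of the exact values of
$N(g)$ for $g\le6$.

\subsection{Notation}

Graphs may have loops and multiple edges, and a loop adds 2 to the degree. As
in \cite{Do}, the curve $C$ need not be geometrically connected, and $1-g(C)$ is
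the Euler characteristic of its structure sheaf.

\section{Reduction types}\label{stypes}

The dual graph of $\cC_k$ has a vertex for each component $\G$ and an edge for
each node. Write $m_\G$ for the multiplicity of $\G$ and $g_\G$ for its
geometric genus. Let $s_\G$ be the sum, over the $\deg\G$ half-edges at $\G$, of
the multiplicity at the other end of the edge.

\begin{definition}\label{deftype}
A \textbf{reduction type} is a non-empty finite connected graph $R$, with
integers $m_\G\ge1$ and $g_\G\ge0$ at each vertex, such that
\begin{itemize}
\item[(R1)] $m_\G$ divides $s_\G$;
\item[(R2)] $s_\G\ne m_\G$ whenever $g_\G=0$ and $\deg\G\le2$.
\end{itemize}
Its genus is defined by $2-2g(R)=\sum_\G\bigl(m_\G(2-2g_\G)-s_\G\bigr)$.
\end{definition}

This is the definition of \cite[\S3]{Do}, phrased in terms of graphs. The
special fibre of $\cC$ satisfies it, by standard intersection theory
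\cite[Ch.~9]{Liu}. Indeed, $\G\cdot\cC_k=0$ gives
$\G\cdot\G=2\,\#\{\text{loops at }\G\}-s_\G/m_\G$, whence (R1). Condition (R2)
is minimality, and $g(R)=g(C)$ by adjunction.

Conversely, Winters \cite[Cor.~4.3]{Wi} proved that over an algebraically closed
field of characteristic 0, every reduction type occurs as a fibre of a proper
map from a smooth surface to a smooth curve. This is needed only to pass from
statements about all reduction types to statements about all curves. From now
on we work with Definition \ref{deftype}.

Each half-edge at $\G$ contributes $m_\G$ to $\sum_{\G'}s_{\G'}$. Therefore
\begin{equation}\label{acampo}
 2-2g(R)=\sum_\G m_\G\,(2-2g_\G-\deg\G).
\end{equation}

\section{Principal components and chains}\label{sprin}

If $R$ has no principal component, it is a point, a path or a cycle of
components of genus 0. In the first two cases $g(R)<1$ by \eqref{acampo}. In a
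cycle, (R1) and (R2) give $s_\G\ge2m_\G$ for all $\G$. So both neighbours of a
component of maximal multiplicity have that same multiplicity, and
$R=[c]\I_n$.

Otherwise, leave a principal component along a half-edge, and keep going through
non-principal components of degree 2. The walk ends at a non-principal component
of degree 1 or at a principal component. It is an outer chain in the first case
and an inner chain in the second. Since $R$ is connected, every edge and every
non-principal component lies on exactly one chain.

Put $d_{r+1}=0$ for an outer chain. For both kinds of chain, (R1) and (R2) at
the non-principal components say precisely that
\begin{equation}\label{rec}
 d_{i-1}+d_{i+1}=b_id_i\quad\text{with }b_i\in\Z_{\ge2}\qquad(1\le i\le r).
\end{equation}
Call a sequence of integers \textbf{admissible} if it satisfies \eqref{rec}. In
such a sequence, all pairs of consecutive terms have the same gcd. For a chain
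this gcd is the weight.

\section{Classification of chains}\label{schains}

\begin{lemma}[Euclid's algorithm]\label{lemeuclid}
An admissible sequence $u_0,\dots,u_{r+1}$ with $u_r>u_{r+1}=0$ is strictly
decreasing, and $u_r=\gcd(u_0,u_1)$. Any integers $u_0>u_1\ge0$ begin exactly
one such sequence.
\end{lemma}

\begin{proof}
If $u_i>u_{i+1}\ge0$, then $u_{i-1}\ge2u_i-u_{i+1}>u_i$. So the sequence is
strictly decreasing, and $\gcd(u_0,u_1)=\gcd(u_r,0)=u_r$. It follows that
$u_{i+1}$ must be the least non-negative residue of $-u_{i-1}$ modulo $u_i$.
Conversely, starting from $u_0>u_1\ge0$, this rule gives a strictly decreasing
sequence that reaches 0. It has $b_i\ge2$ because $u_{i-1}>u_i$.
\end{proof}

This settles outer chains. To handle inner ones we add a coordinate. For
$v=(y,z)$ and $w=(y',z')$ in $\Z^2$, write $[v,w]=y'z-yz'$, and call $z$ the
\textbf{height} of $v$. A \textbf{lattice path} from $v$ to $w$ is a sequence
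$v=v_0,\dots,v_{r+1}=w$ in $\Z^2$ with
\[
 [v_0,v_1]=1,\qquad v_{i-1}+v_{i+1}=b_iv_i,\quad b_i\in\Z_{\ge2}
 \qquad(1\le i\le r).
\]
The recurrence gives $[v_i,v_{i+1}]=[v_{i-1},v_i]$, so all these determinants
equal 1.

\begin{proposition}\label{proppath}
Let $v,w\in\Z^2$ be primitive vectors of positive height. There is a lattice
path from $v$ to $w$ if and only if $[v,w]>0$. It is then unique, and all its
terms have positive height.
\end{proposition}

\begin{proof}
For any such path, the numbers $u_i=[v_i,w]$ are admissible, with the same
$b_i$, and they end in $1,0$. Hence $[v,w]=u_0>u_1\ge0$ by Lemma
\ref{lemeuclid}.

Now suppose that $u_0=[v,w]>0$. The solutions $v_1$ of $[v,v_1]=1$ form a coset
of $\Z v$, and adding $v$ to $v_1$ adds $u_0$ to $u_1=[v_1,w]$. So exactly one of
them has $u_0>u_1\ge0$. Lemma \ref{lemeuclid} then determines $r$, the $u_i$ and
the $b_i$, and the recurrence determines the $v_i$. Thus there is exactly one
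candidate for the path.

This candidate has $[v_i,v_{i+1}]=1$ and $[v_i,w]=u_i$, so by Cramer's rule
\[
 u_iv_{i+1}=w+u_{i+1}v_i\qquad(0\le i\le r).
\]
As $u_i>0$ and $u_{i+1}\ge0$, all heights are positive by induction. For $i=r$
we get $u_rv_{r+1}=w$. Since $w$ is primitive, $v_{r+1}=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The claims about outer chains are Lemma \ref{lemeuclid}. For inner chains the
gcd condition is necessary, since both sides equal the weight. Dividing by the
weight changes neither the depth nor $\iota$, so we may assume that the weight
is 1. Write $\iota(d,m)=x/m$ and $\iota(d',m')=x'/m'$, and consider the primitive
vectors
\[
 v=(-x,m),\qquad w_n=(x'+nm',m'),\qquad\text{with}\quad
 [v,w_n]=mm'\Bigl(n+\frac xm+\frac{x'}{m'}\Bigr).
\]
By Proposition \ref{proppath}, it suffices to show that taking heights is a
bijection from lattice paths between $v$ and $w_n$ to chains of type
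$(m,d,n,d',m')$.

The heights of a lattice path $v_i=(y_i,d_i)$ are positive and admissible, so
they form an inner chain. The equations
\[
 y_1m+xd_1=1,\qquad y_{r+1}d_r-y_rm'=1
\]
show that $d_1\equiv d\bmod m$ and $d_r\equiv d'\bmod m'$. Conversely, take a
chain from $m$ to $m'$ with these residues, of any depth, and put $y_0=-x$. The
first equation determines an integer $y_1$, and the recurrence determines the
other $y_i$. The second equation then holds and gives $y_{r+1}\equiv x'\bmod m'$.
So the chain lifts to a unique lattice path from $v$, which ends at some $w_n$.

It remains to see that $n$ is the depth. The fractions $y_i/d_i$ are in lowest
terms, and they increase from $-x/m$ to $n+x'/m'$. They do not jump over any
integer $j$, since $y_i/d_i<j<y_{i+1}/d_{i+1}$ would give
\[
 1=d_i(y_{i+1}-jd_{i+1})+d_{i+1}(jd_i-y_i)\ge2.
\]
So the terms with $d_i=1$ correspond to the integers in $[-x/m,\,n+x'/m']$. As
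$x/m$ and $x'/m'$ lie in $[0,1)$, there are $n+1$ of these.
\end{proof}

\begin{example}
For the type $(8,5,-1,3,4)$ we have $v=(-5,8)$, $w_{-1}=(-1,4)$ and
$v_1=(-3,5)$. The outer sequence $(u_i)=(12,7,2,1,0)$ has $(b_i)=(2,4,2)$, and
the same $b_i$ give the inner chain $8,5,2,3,4$.
\end{example}

\begin{remark}\label{remiota}
In \cite[Thm.~B]{Do} the inequality is printed with $x/m$ in place of
$\iota(d,m)=x/(m/c)$. This makes a difference only when $c>1$ and $n=-1$, and
then our normalisation is needed. For example, $6,8,10,12$ is a chain of depth
$-1$ with $x=1$ and $x'=5$, although $-1+\frac16+\frac5{12}<0$. The proof in
\cite{Do} also rescales to weight 1, and so yields the version stated here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmC}]
In a reduction type, the tuple of each principal component is a principal tuple,
by (R1) and Theorem \ref{thmB}(1). The inner chains pair off the elements of the
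multisets $\cL$, respecting weights.

Conversely, suppose that we are given the data (1), (2) and allowed depths; such
depths exist, as $n=1$ is always allowed. Take one vertex for each tuple. By
Theorem \ref{thmB} there is exactly one way to attach the outer and inner
chains. Along the chains, (R1) and (R2) hold by \eqref{rec}. The original
vertices are the principal ones, and at these (R1) is the condition on the sum
and (R2) is vacuous. The two constructions are mutually inverse, and forgetting
the depths gives the claim for families.
\end{proof}

\section{Total genus formula}\label{sgenus}

\begin{proof}[Proof of Theorem \ref{thmD}]
In \eqref{acampo}, a principal component contributes $m(2-2g-|\cO|-|\cL|)$. A
non-principal component contributes 0 unless it has degree 1. In that case it is
the end of an outer chain, of type $(m,o)$ say, and it contributes its
multiplicity. This is $\gcd(o,m)$ by Lemma \ref{lemeuclid}, and the formula
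follows.

For uniqueness we double, as in \cite{Do}. If $\cL=\emptyset$, a tuple is a
reduction type on its own. If not, take two copies and pair each element of
$\cL$ with its twin. In both cases the genus of the resulting type, which is
positive by Proposition \ref{propgap} below, determines the value of the
function on the tuple.
\end{proof}

The same construction shows that every principal tuple occurs in a reduction
type.

\section{Invariants of principal components}\label{sinv}

Fix a principal tuple. To $o\in\cO$ attach its order $e=m/\gcd(o,m)\ge2$ in the
group $\Z/m\Z$, and to each element of $\cL$ attach $e=\infty$. List these as
$e_1\le\dots\le e_t$, and call $(g;e_1,\dots,e_t)$ the \textbf{signature}. Then
\[
 \chi=-m\delta,\qquad\text{where}\quad
 \delta=2g-2+\sum_{j=1}^t\Bigl(1-\frac1{e_j}\Bigr).
\]

\begin{proposition}\label{propgap}
Either $\delta\ge1/6$, or $\delta=0$ and the signature is one of
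\[
 (1;\,),\quad(0;2,2,2,2),\quad(0;3,3,3),\quad(0;2,4,4),\quad(0;2,3,6),
 \quad(0;2,2,\infty).
\]
\end{proposition}

\begin{proof}
Suppose that $\delta<1/6$. Each term $1-1/e_j$ is either $1/2$ or at least
$2/3$. So $g\ge1$ forces the signature $(1;\,)$, and $g=0$, $t\ge4$ forces
$(0;2,2,2,2)$. This leaves $g=0$, $t=3$ and
\[
 \frac1{e_1}+\frac1{e_2}+\frac1{e_3}>\frac56.
\]
If $e_3=\infty$, then $e_1=e_2=2$. Otherwise $\cO=\{o_1,o_2,o_3\}$ with
$o_3=-o_1-o_2$, and $1/e_1+2/e_2>5/6$ shows that $(e_1,e_2)$ is one of
\[
 (2,2),\quad(2,3),\quad(2,4),\quad(2,5),\quad(3,3).
\]
The first pair gives $o_1=o_2=m/2$ and $o_3=0$, which is not allowed. The order
$e_3\ge e_2$ of $o_1+o_2$ divides $\mathrm{lcm}(e_1,e_2)$, and equals $e_1e_2$
when $e_1,e_2$ are coprime. So the other four pairs give $e_3=6,4,10,3$
respectively. Of these, $(2,5,10)$ has $\delta=1/5$ and is excluded. The six
signatures that remain have $\delta=0$.
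\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
(1) is immediate from the proposition.

(2) In $\Z/m\Z$, the elements of order $e$ are $um/e$ with $u$ prime to $e$.
Imposing that the sum is 0, we see that the tuples with $\chi=0$ are the
multiples of the following.
\[
\begin{array}{l|ccll|l}
\text{signature}&m&g&\cO&\cL&\text{name}\\\hline
(1;\,)&1&1&\emptyset&\emptyset&\I_0\\
(0;2,2,2,2)&2&0&\{1,1,1,1\}&\emptyset&\I_0^*\\
(0;3,3,3)&3&0&\{1,1,1\}\text{ or }\{2,2,2\}&\emptyset&\mathrm{IV},\ \mathrm{IV}^*\\
(0;2,4,4)&4&0&\{1,1,2\}\text{ or }\{3,3,2\}&\emptyset&\mathrm{III},\ \mathrm{III}^*\\
(0;2,3,6)&6&0&\{1,2,3\}\text{ or }\{5,4,3\}&\emptyset&\mathrm{II},\ \mathrm{II}^*\\
(0;2,2,\infty)&2&0&\{1,1\}&\{0\}&\text{D-tail}
\end{array}
\]
When $\cL=\emptyset$, connectedness leaves no room for another principal
component, and the genus is 1 by Theorem \ref{thmD}.

(3) Here $\delta\ge1/6$, so $m=-\chi/\delta\le-6\chi$. Next,
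\[
 -\chi\ge\delta\ge2g-2+|\cL|+\tfrac12|\cO|,
\]
which bounds $g$ and $|\cL|$. If $\cO\ne\emptyset$, then $m\ge2$ and
$-\chi\ge2\delta$, so $|\cO|\le4-\chi-2|\cL|$. These bounds leave finitely many
tuples.

To get $|\cO|\le2-\chi$ for odd $\chi$, we check that $\cL=\emptyset$ makes
$\chi$ even. If $m$ is odd, then $\chi\equiv|\cO|+|\cO|\equiv0\bmod2$. If $m$ is
even, then $\chi\equiv\sum\gcd(o,m)\equiv\sum o\equiv0\bmod2$.

Finally, put $c=-\chi$. The tuple $(6c,0,\{2c,3c\},\{c\})$ attains the bound on
$m$. The bound on $g$ is attained with $m=1$, $\cO=\emptyset$ and
$|\cL|\in\{0,1\}$ of the same parity as $c$. The bound on $|\cL|$ is attained
with $m=1$, $g=0$ and $\cO=\emptyset$. For the bound on $|\cO|$, take $m=2$,
$g=0$ and $\cO=\{1,\dots,1\}$, with $\cL=\emptyset$ for even $c$ and $\cL=\{1\}$
for odd $c$.
\end{proof}

\begin{remark}\label{remodd}
In \cite[Thm.~E]{Do} the bound $|\cO|\le4-\chi$ is said to be sharp for all
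$\chi<0$. It always holds, but by the above it is attained only for even $\chi$.
\end{remark}

\section{Finiteness and classification in genus 1}\label{sfinite}

\begin{corollary}\label{corfinite}
\leavevmode
\begin{enumerate}
\item The reduction types of genus $1$ are the multiples of the Kodaira types.
\item \textup{(Artin--Winters)} Each genus $g\ge2$ has finitely many reduction
families.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose that $R$ is not $[c]\I_n$. By Theorems \ref{thmD} and
\ref{thmE}(1), all its principal components have $\chi=0$. By Theorem
\ref{thmE}(2), either $R$ is a multiple of one of the eight types listed there,
or all its principal components are D-tails. In the latter case there are
exactly two, by connectedness. They have the same multiplicity, and $R$ is a
multiple of $\I_n^*$.

(2) The values $\chi<0$ add up to $2-2g$, so by Theorem \ref{thmE}(3) there are
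finitely many choices for the collection of tuples with $\chi<0$. All other
principal components are D-tails. No two of them are joined, since they would
then make up all of $R$. So each is paired with an element $l$ from a tuple with
$\chi<0$, and its multiplicity is the weight of $l$. This leaves finitely many
choices for the data in Theorem \ref{thmC}.
\end{proof}

\section{Counts}\label{scounts}

We denote a tuple by $m^{\cO}$ and list its other features as subscripts:
$\gen1$ or $\gen2$ for a non-zero genus, $\lp ab$ for two elements of $\cL$
paired with each other, and $a\D$ for an element of $\cL$ paired with a D-tail.
The ten Kodaira families become
\[
 1_{\gen1},\ \ 1_{\lp00},\ \ 2^{1,1,1,1},\ \ 2^{1,1}_{0\D},\ \ 3^{1,1,1},\ \
 3^{2,2,2},\ \ 4^{1,1,2},\ \ 4^{3,3,2},\ \ 6^{1,2,3},\ \ 6^{5,4,3}.
\]
To \textbf{open} such a symbol, move a unit of $\Z/m\Z$ from $\cO$ to $\cL$ if
$m\ge2$, or add 0 to $\cL$ if $m=1$. This lowers $\chi$ by 1 and creates an
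unpaired element of weight 1, which we call a \textbf{free end}. It is
reversible, so different choices of symbol and residue give different results.
By Theorem \ref{thmC}, any two free ends may be joined. (The symbol $1_{\lp00}$
is not a principal tuple, but becomes one when opened.)

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) We have $N(1)=\infty$ by Corollary \ref{corfinite}. For $g\ge2$ we use the
tuple $Y=(1,0,\emptyset,\{0,0,0\})$, which has $\chi=-1$ and three free ends,
and the following pieces. Trees built from $Y$ and Kodaira types are also the
source of the bound in \cite[\S13]{Do}.
\begin{itemize}
\item 10 \emph{leaves}, with total $\chi=-1$ and one free end: the Kodaira
families, opened once.
\item 18 \emph{links}, with total $\chi=-2$ and two free ends: the first eight
Kodaira families opened twice, and $Y$ joined to one of the 10 leaves.
\item 174 \emph{heads}, with total $\chi=-3$ and one free end: the 39 openings
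of the families in \S\ref{stable}, the 80 ways to join a leaf to one of the
first eight links, and the 55 ways to join two leaves to $Y$.
\end{itemize}
In genus 2, the 46 families in \S\ref{stable} and the 55 unordered pairs of
leaves give $N(2)\ge101$.

In genus 3, join a leaf to one of the first 39 heads, or two leaves to one of
the first eight links, or three leaves to $Y$. The results have respectively 2,
3 and 4 components with $\chi<0$, and
\[
 N(3)\ge10\cdot39+8\cdot55+\tbinom{12}3=1050.
\]

In genus $g\ge4$, form a string consisting of a head, $g-4$ links and another
head. The $g-3$ joins are exactly those inner chains that cut the family into
two parts, each with total $\chi\le-3$. So the family determines the string up
to reversal, and
\[
 N(g)\ge\tfrac12\cdot174^2\cdot18^{g-4}=15138\cdot18^{g-4}>10^g.
\]

(2) We use a standard count of cubic graphs. Let $h=g-1\ge2$. Take a cycle with
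vertices $1,\dots,2h$, and for $\sigma\in S_h$ add an edge from $i$ to
$h+\sigma(i)$ for each $1\le i\le h$. With all $m_\G=1$ and $g_\G=0$, this is a
reduction type of genus $g$, and its family determines the graph. We can recover
$\sigma$ from the graph together with the path $1,\dots,2h$ in it. A cubic graph
on $2h$ vertices has at most $2h\cdot3\cdot2^{2h-2}$ directed paths through all
its vertices. Hence
\[
 N(g)\ge\frac{h!}{6h\cdot4^{h-1}}=g^{\,g-O(g/\log g)}.\qedhere
\]
\end{proof}

\section{Table}\label{stable}

Below are 46 families of genus 2, in the notation of \S\ref{scounts}. They are
the ones in \cite{NU,Do} with a single component of negative Euler
characteristic, but we do not use that the list is complete. One only needs to
check that in each entry the residues sum to 0 and $\chi=-2$. The number of
openings of an entry is 1 if $m=1$, and otherwise the number of distinct units
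in $\cO$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c}
\text{families}&\text{number}&\text{openings}\\\hline
1_{\gen2},\ \ 1_{\gen1,\lp00},\ \ 1_{\lp00,\lp00}&3&3\\
2^{1,1}_{\gen1},\ \ 2^{1,1,1,1,1,1},\ \ 2^{1,1,1,1}_{0\D},\ \ 2^{1,1}_{\lp11},\ \
 2^{1,1}_{\lp00},\ \ 2^{1,1}_{0\D,0\D}&6&6\\
2_{\gen1,0\D},\ \ 2_{\lp11,0\D},\ \ 2_{\lp00,0\D},\ \ 2_{0\D,0\D,0\D}&4&0\\
3^{1,1,2,2},\ \ 3^1_{\lp11},\ \ 3^2_{\lp22}&3&4\\
4^{1,3,2,2},\ \ 4^{1,1}_{2\D},\ \ 4^{3,3}_{2\D},\ \ 4^{1,3}_{0\D}&4&6\\
4^{2,2,2}_{2\D},\ \ 4^2_{\lp11},\ \ 4^2_{\lp33},\ \ 4^2_{2\D,0\D}&4&0\\
5^{1,1,3},\ \ 5^{1,2,2},\ \ 5^{2,4,4},\ \ 5^{3,3,4}&4&8\\
6^{1,1,4},\ \ 6^{5,5,2},\ \ 6^{1,3}_{2\D},\ \ 6^{5,3}_{4\D}&4&4\\
6^{2,4,3,3},\ \ 6^{2,2}_{2\D},\ \ 6^{4,4}_{4\D},\ \ 6^{2,4}_{0\D}&4&0\\
8^{1,3,4},\ \ 8^{5,7,4},\ \ 8^{2,4}_{2\D},\ \ 8^{6,4}_{6\D}&4&4\\
10^{1,4,5},\ \ 10^{3,2,5},\ \ 10^{7,8,5},\ \ 10^{9,6,5}&4&4\\
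12^{4,6}_{2\D},\ \ 12^{8,6}_{10\D}&2&0\\\hline
\text{total}&46&39
\end{array}
\]

\end{document}
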